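# The exact price of anarchy of relay pricing: many sources, many hops, general convex costs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xi and Yeh proved that when one source buys service from $N$ parallel relays with concave marginal costs, nonlinear pricing has price of anarchy $N$. We show that the same tight bound holds for any number of sources, where $N$ is now the largest number of relays available to one source. We then give two exact multi-hop extensions. If the relays on a route can deviate jointly, $N$ is replaced by the size of the largest minimal cut. If relays in a tree act alone but pass price changes upstream, $N$ is replaced by the maximum over routes of $1+\sum(\text{outdegree}-1)$. We also determine the exact ratios for general classes of convex costs.

## 1. Previous results

In the game of Xi and Yeh [1], relays post nonlinear tariffs and every node forwards its traffic as cheaply as possible. An *oligopoly* is a network with one source and $N$ parallel relays. They proved the following.

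* An oligopoly with concave marginal costs has price of anarchy (PoA) at most $N$, and this is tight [1, Theorem 4]. With convex marginal costs the PoA is unbounded [1, Theorem 5].
* On one multi-hop network, a tree with three routes, the PoA is unbounded even with concave marginal costs [1, §IV-A].
* Efficient equilibria exist, and "everywhere competitive" focal equilibria are efficient [1, Theorems 8, 9].

To my knowledge these remain the best bounds for this game. Xiao and Yeh [2] study the oligopoly with private costs. In related models, Papadimitriou and Valiant [3] obtain PoA 1 under a condition that excludes monopolistic situations. Anshelevich, Hate and Kar [4] obtain PoA 1 for one elastic source with linear utility, under behavioural assumptions. The bounds below allow monopolistic outcomes and measure exactly what they cost.

## 2. Model and new results

### Networks

A network is a finite directed acyclic graph $G=(V,E)$ with sources $s_k$, a sink $w$, and relays. Sources have no incoming links and no link to $w$. Every node lies on a source–sink path. The out-neighbours of a node are its *offspring*. As in [1], every node other than $w$ either has at least two relays among its offspring, or is a *terminal* relay, whose only offspring is $w$.

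* $G$ is *two-hop* if all relays are terminal.
* $G$ is a *relay tree* if it has one source, every relay has one predecessor, and only terminal relays are linked to $w$.
* $G$ is *shortcut-free* if no link $(u,v)$ is accompanied by a longer $u$–$v$ path. This includes all layered networks and all relay trees. In such a network only terminal relays are linked to $w$.

Source $s_k$ has demand $R_k>0$, normalised so that $\sum_kR_k=1$. For a flow $f$, let $r_v$ be the throughput of $v$. Each link has a convex, strictly increasing $C^1$ cost $C_e$ on $[0,1]$ with $C_e(0)=0$. Put $C(f)=\sum_eC_e(f_e)$ and $\mathrm{OPT}=\min_fC(f)$.

For a network with one source $s$, let
$$\mathrm{SP}=\min_{P}\sum_{e\in P}C_e(1)$$
be the cost of the best single $s$–$w$ path. A *cut* is a set of links meeting every $s$–$w$ path. The *parallel width* $W(G)$ is the largest size of an inclusion-minimal cut (see [5]).

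### The game

Relay $i$ offers each predecessor $u$ a tariff $B_{ui}$. As in [1], this is any $C^1$ function on $[0,1]$ with $B_{ui}(0)=0$, and $i$ bears the cost of the link $(u,i)$. Put $B_{uw}=C_{uw}$. Each node $u$ splits its throughput so as to minimise its *bill* $\sum_vB_{uv}(f_{uv})$. The profit of relay $i$ is
$$\pi_i=\sum_u\bigl[B_{ui}(f_{ui})-C_{ui}(f_{ui})\bigr]-\sum_vB_{iv}(f_{iv}).$$
If $p_k$ is the bill of $s_k$, then
$$\sum_i\pi_i=\sum_kp_k-C(f).\tag{1}$$

An *equilibrium* consists of tariffs and a bill-minimising flow such that no relay gains by changing its tariffs. After a deviation, nodes re-optimise in topological order. A node whose throughput and offered tariffs are unchanged keeps its split. Our results hold however the remaining ties are broken.

In a shortcut-free network, no predecessor of $i$ is a descendant of another. A deviation by $i$ therefore leaves its predecessors' throughputs unchanged, so our notion is the equilibrium of [1, Definition 2].

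### Cost classes

A *class* $\mathcal C$ is a nonempty family of cost functions closed under $C(x)\mapsto aC(bx)$ for $a>0$ and $0<b\le1$. The PoA is the supremum of $C(f)/\mathrm{OPT}$ over costs in $\mathcal C$ and equilibria. Define
$$h(\alpha)=\inf_{C\in\mathcal C}\frac{C(\alpha)}{C(1)},\qquad \mu_n=\inf\Bigl\{\sum_{i=1}^nh(\alpha_i):\alpha_i\ge0,\ \sum_i\alpha_i=1\Bigr\},\qquad \rho_n=\frac1{\mu_n}.$$
Both $h$ and $n\mapsto\rho_n$ are nondecreasing, and
$$C(\alpha x)\ge h(\alpha)C(x)\qquad(C\in\mathcal C,\ \alpha,x\in[0,1]).\tag{2}$$
Hence $h(\alpha\beta)\ge h(\alpha)h(\beta)$. Also $h(1/n)\le\mu_n\le nh(1/n)$. So for $n\ge2$, $\rho_n$ is finite exactly when $h(1/2)>0$, and then $h>0$ on $(0,1]$. We assume this when proving upper bounds, which are otherwise vacuous.

Call $\mathcal C$ *regular* if $\gamma(\alpha)=\alpha/h(\alpha)$ is convex on $(0,1]$. This is automatic if $\mathcal C$ comes from a family on $[0,\infty)$ closed under all scalings $a,b>0$. In that case $\gamma(\alpha)=\sup_C\alpha C(1/\alpha)/C(1)$ is a supremum of convex functions.

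| Class | $h(\alpha)$ | $\rho_n$ |
|---|---|---|
| Concave marginal cost | $\alpha^2$ | $n$ |
| $xC'(x)\le pC(x)$, e.g. degree-$p$ polynomials with nonnegative coefficients | $\alpha^p$ | $n^{p-1}$ |
| M/M/1 cost $ax/(c-x)$ with $1/c\le\beta<1$ | $\frac{\alpha(1-\beta)}{1-\beta\alpha}$ | $\frac{1-\beta/n}{1-\beta}$ |
| Transmit power $a(e^{bx}-1)$ with $b\le\sigma$ | $\frac{e^{\sigma\alpha}-1}{e^\sigma-1}$ | $\frac{e^\sigma-1}{n(e^{\sigma/n}-1)}$ |

The first row follows from $C'(\alpha x)\ge\alpha C'(x)$, and the second by integrating $C'/C\le p/x$. In the last two rows, $C(\alpha)/C(1)$ is monotone in the parameter. In every row $h$ and $\gamma$ are convex, so the class is regular and $\mu_n=nh(1/n)$.

### Results

**Theorem 1 (many sources).** Consider two-hop networks in which each source has at most $N$ offspring. The numbers of sources and relays are arbitrary. For every regular class the PoA is exactly $\rho_N$. With one source, regularity is not needed.

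Call an equilibrium *path-proof* if no set of relays lying on one source–sink path can increase its total profit by jointly changing its tariffs and its forwarding. This is a restricted form of strong equilibrium, in the spirit of chain stability [6].

**Theorem 2 (many hops).** Let $G$ have one source, and let $\mathcal C$ be any class.

(a) Every path-proof equilibrium satisfies $C(f)\le\mathrm{SP}\le\rho_{W(G)}\mathrm{OPT}$.

(b) If $G$ is shortcut-free, then for every choice of costs the best path-proof equilibrium costs exactly $\mathrm{OPT}$ and the worst costs exactly $\mathrm{SP}$.

(c) On every shortcut-free $G$, the PoA of path-proof equilibria is exactly $\rho_{W(G)}$.

Xi and Yeh attribute their multi-hop counterexample to myopia: a relay ignores the effect of its price on upstream prices. The *pass-through game* on a relay tree removes this myopia without any cooperation. Relay $i$ chooses a $C^1$ *markup* $m_i$ with $m_i(0)=0$. Its tariff is
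$$B_{ui}=C_{ui}+D_i+m_i,$$
where $D_i(t)$ is its least bill for forwarding $t$. Its profit is therefore $m_i(r_i)$. In an equilibrium, no relay gains by changing its markup. We impose the *honest pricing* convention of [1, §IV]: at equilibrium, $m_i\equiv0$ whenever the predecessor of $i$ has zero throughput. Let
$$\omega(G)=\max_P\Bigl(1+\sum_{v\in P,\ v\ne w}(\mathrm{outdeg}(v)-1)\Bigr),$$
where $P$ ranges over $s$–$w$ paths.

**Theorem 3 (many hops, no coalitions).** For every relay tree $G$ and every class, the PoA of the pass-through game is exactly $\rho_{\omega(G)}$.

On an oligopoly, every equilibrium is path-proof, the pass-through game is the original game, and $W=\omega=N$. So **each of Theorems 1–3 contains [1, Theorem 4] as a special case.**

For example, take concave marginal costs. On the tree of the counterexample in [1], Theorems 2 and 3 both give 3. On the complete $d$-ary tree with $L$ relay levels, they give $d^L$ and $1+L(d-1)$ respectively.

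Some change to the equilibrium notion is necessary beyond two hops:

**Theorem 4.** With concave marginal costs, the PoA of the original game is infinite on every shortcut-free one-source network that is not an oligopoly. This holds even for the focal equilibria with honest pricing of [1].

The one-source case of Theorem 1 can be obtained from the argument of [1] by replacing $\alpha^2$ with $h(\alpha)$. The main new content is the passage to many sources and to many hops.

## 3. The cost of not splitting traffic

**Lemma 1.** Let $\alpha$ be a unit $s$–$w$ flow in an acyclic graph whose minimal $s$–$w$ cuts have at most $W$ links. For any lengths $\lambda_e\ge0$, some $s$–$w$ path $P$ in the support of $\alpha$ satisfies
$$\sum_{e\in P}\lambda_e\le\rho_W\sum_eh(\alpha_e)\lambda_e.$$

*Proof.* Give link $e$ the capacity $\rho_Wh(\alpha_e)$. A minimal cut $F$ has $\sum_F\alpha_e\ge1$. Since $h$ is nondecreasing, $\sum_Fh(\alpha_e)\ge\mu_{|F|}\ge\mu_W$. So every cut has capacity at least 1.

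By max-flow min-cut there is a unit flow $\theta$ with $\theta_e\le\rho_Wh(\alpha_e)$. Its support lies in that of $\alpha$, because $h(0)=0$. Decompose $\theta$ into paths and take a shortest one. ∎

With one source, take $\alpha$ optimal and $\lambda_e=C_e(1)$. By (2),
$$\mathrm{SP}\le\rho_W\mathrm{OPT}.\tag{3}$$
This uses only the inequalities $C_e(t)\ge h(t)C_e(1)$.

The next lemma shows that congestion between different sources causes no further loss.

**Lemma 2.** Let $\mathcal C$ be regular. Suppose that for every $k$, all minimal $s_k$–$w$ cuts have at most $W$ links. Then some flow that routes each source along a single path costs at most $\rho_W\mathrm{OPT}$.

*Proof.* Write an optimal flow as $f=\sum_kR_k\alpha^k$, where $\alpha^k$ is a unit $s_k$–$w$ flow. For $f_e>0$ put $a_e=C_e(f_e)/f_e$. Apply Lemma 1 to $\alpha^k$, with lengths $a_eR_k\gamma(\alpha^k_e)$ on its support and zero elsewhere. Since $h(\alpha)\gamma(\alpha)=\alpha$, we obtain paths $P_k$ with
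$$\sum_k\sum_{e\in P_k}a_eR_k\gamma(\alpha_e^k)\le\rho_W\sum_{e:f_e>0}a_e\sum_kR_k\alpha_e^k=\rho_W\mathrm{OPT}.\tag{4}$$

Fix a link $e$ for which $S=\{k:e\in P_k\}$ is nonempty. Its new load is $Y=\sum_SR_k$. Put $X=\sum_SR_k\alpha_e^k$, so that $0<X\le\min(f_e,Y)$. Convexity gives $C_e(X)/X\le a_e$. By (2) and Jensen's inequality for $\gamma$,
$$C_e(Y)\le\frac{C_e(X)}{h(X/Y)}=\frac{C_e(X)}X\,Y\gamma(X/Y)\le a_e\sum_{k\in S}R_k\gamma(\alpha^k_e).$$
Sum over $e$ and apply (4). ∎

**Lemma 3.** Let $F$ be a minimal cut with $n$ links in a one-source network, and let $\varepsilon>0$. There are costs in $\mathcal C$ with $C_e(1)=1$ on $F$, $C_e(1)=\varepsilon$ off $F$, and $\mathrm{OPT}\le\mu_n+(|E|+1)\varepsilon$.

*Proof.* Choose a probability vector $(\alpha_e)_{e\in F}$ with $\sum_Fh(\alpha_e)\le\mu_n+\varepsilon$. For $e\in F$, choose $C_e$ with $C_e(1)=1$ and $C_e(\alpha_e)\le h(\alpha_e)+\varepsilon$. Off $F$, use any suitably scaled costs. By minimality, each $e\in F$ lies on a path that meets $F$ only in $e$. Send $\alpha_e$ along that path. ∎

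## 4. The upper bounds in Theorems 1 and 2

**Lemma 4.** Let relay $i$ be an offspring of $u$, and fix the other tariffs offered to $u$.

(a) Relay $i$ has a tariff under which it receives nothing from $u$.

(b) Suppose $u$ has throughput $R>0$ and current bill $p$. For each $\varepsilon>0$, relay $i$ has a tariff under which the unique optimal choice of $u$ is to send all of $R$ to $i$ and pay $p-\varepsilon$.

*Proof.* For (a), use a linear tariff whose slope exceeds the Lipschitz constant of a rival's tariff.

For (b), let $B^-(t)$ be the least bill for placing $t$ with the other offspring of $u$. This function is Lipschitz, and $B^-(R)\ge p$. Put
$$H(t)=(p-\varepsilon)t/R+B^-(R-t).$$
Then $H(0)>H(R)=p-\varepsilon$, so $H>H(R)$ on some interval $[0,\delta]$ with $\delta>0$. Also $H(t)\ge H(R)-\Lambda(R-t)$ for some $\Lambda\ge0$.

Offer the tariff $(p-\varepsilon)t/R+Mt(R-t)$ with $M\delta>\Lambda$. If $u$ sends $t$ to $i$, its least bill is $H(t)+Mt(R-t)$. This exceeds $H(R)$ for every $t<R$. ∎

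By (a), all equilibrium profits are nonnegative.

**Upper bound in Theorem 1.** The summation below follows the first welfare theorem for simultaneous first-price auctions [7]. Let $f$ be an equilibrium flow. Let $g$ be a flow that sends each source through one relay, and let $S_i$ be the set of sources it assigns to $i$.

By Lemma 4, relay $i$ can take all traffic of the sources in $S_i$ and refuse all other traffic. Hence
$$\pi_i\ge\sum_{k\in S_i}\bigl[p_k-\varepsilon-C_{s_ki}(R_k)\bigr]-C_{iw}\Bigl(\sum_{k\in S_i}R_k\Bigr).$$
Sum over $i$, use (1), and let $\varepsilon\to0$. This gives $C(f)\le C(g)$.

Each source has at most $N$ paths to $w$, so its minimal cuts have at most $N$ links. Lemma 2, or (3) in the case of one source, gives $C(f)\le\rho_N\mathrm{OPT}$. ∎

The matching lower bound is Theorem 2(c) applied to the oligopoly.

**Proof of Theorem 2(a).** Let $p$ be the source's bill, and let $S$ be the set of relays on a path attaining $\mathrm{SP}$. By Lemma 4, the first of them can take all the traffic at price $p-\varepsilon$. The members of $S$ then forward it along the path. Their internal payments cancel, so their total profit is $p-\varepsilon-\mathrm{SP}$. Path-proofness, nonnegativity of profits and (1) give
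$$p-\varepsilon-\mathrm{SP}\le\sum_{i\in S}\pi_i\le p-C(f).$$
Thus $C(f)\le\mathrm{SP}$. Now apply (3). ∎

## 5. Constructing path-proof equilibria

In this section $G$ is shortcut-free and has one source. A deviating coalition may split traffic, hand part of it to outsiders, and win it back downstream. We construct tariffs that make all such deviations unprofitable.

Put $q(t)=t(1-t)$. It is nonnegative and subadditive on $[0,1]$. A unit flow $g$ decomposes into a probability distribution on paths. If two paths are drawn independently from it, link $e$ lies on exactly one of them with probability $2q(g_e)$.

Let $\ell(u)$ be the number of links on a longest $u$–$w$ path. Fix $M\ge0$ and potentials $\varphi_v$ with $\varphi_w=0$. Put $M_u=M(\ell(u)-1)$. On every link into a relay, use the tariff
$$B_{uj}(t)=\varphi_ut+M_uq(t).\tag{5}$$

**Lemma 5.** Let $S$ be a set of relays on one path. Let $E_S$ consist of the links entering $S$ and the links from $S$ to $w$. Suppose $S$ deviates from (5), and the resulting flow is $g$. Let $T$ be the sum of $q(g_e)$ over all links entering relays outside $S$. Then
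$$\sum_{i\in S}\pi_i\le\sum_{(u,v)\in E_S}\bigl[(\varphi_u-\varphi_v)g_{uv}-C_{uv}(g_{uv})\bigr]-MT.\tag{6}$$
Moreover, $q(g_e)\le T$ for every link $e$.

*Proof.* No two members of $S$ have a common predecessor, since that would create a shortcut. So every non-terminal node has an offspring outside $S$.

The total profit of $S$ is its net receipts from non-members minus $\sum_{E_S}C_e(g_e)$. For a non-terminal node $u$, let $Z_u=\sum_{j\notin S}B_{uj}(g_{uj})$ be what $u$ pays to non-members. Let $r$ denote throughput under $g$.

* If $u\in S$, its payments contribute $-Z_u$ to the net receipts.
* If $u\notin S$, it could send everything to one non-member. So its bill is at most $\varphi_ur_u+M_uq(r_u)$, and it pays $S$ at most $\varphi_ur_u+M_uq(r_u)-Z_u$.

Sum these contributions over the non-terminal nodes. The terms containing $\varphi$ add up to
$$\sum_{(u,j)\in E,\ j\in S}\varphi_ug_{uj}-\sum_{u\in S\text{ non-terminal}}\varphi_ur_u=\sum_{(u,v)\in E_S}(\varphi_u-\varphi_v)g_{uv}.$$
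We have $q(r_s)=0$, and $M_j=0$ for terminal $j$. So the remaining terms add up to
$$\sum_{\text{relays }j\notin S}\Bigl[M_jq(r_j)-\sum_uM_uq(g_{uj})\Bigr].$$
This is at most $-MT$, because $q(r_j)\le\sum_uq(g_{uj})$ and $M_u\ge M_j+M$ on every link $(u,j)$. This proves (6).

For the last claim, draw two independent paths from $g$. If they differ, they leave some common node towards two different relays. At least one of these relays is outside $S$, and the link from the common node to it lies on exactly one of the paths. Hence
$$2q(g_e)\le\Pr(\text{the paths differ})\le2T.\qquad∎$$

**Proof of Theorem 2(b).** *The worst equilibrium.* Let $\varphi_v$ be the distance from $v$ to $w$ under the lengths $C_e(1)$. Take $M=\sum_eC_e'(1)$ and route all traffic along a shortest path. By subadditivity of $q$, every node minimises its bill. Every relay has zero profit, and the flow costs $\mathrm{SP}$.

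For $t\in[0,1]$, convexity gives $C_e(t)\ge tC_e(t)\ge t\,[C_e(1)-C_e'(1)(1-t)]$. So for $e=(u,v)$, the bracket in (6) is at most
$$C_e(1)g_e-C_e(g_e)\le C_e'(1)q(g_e)\le C_e'(1)T.$$
The right side of (6) is therefore at most zero, and the equilibrium is path-proof. By part (a), none is worse.

*The best equilibrium.* Let $f$ be optimal, take $M=0$, and let $\varphi_v$ be the distance from $v$ to $w$ under the lengths $C_e'(f_e)$. Under (5), every split minimises the bill.

For each link $e=(u,v)$ we have $\varphi_u-\varphi_v\le C_e'(f_e)$. By optimality of $f$, equality holds if $f_e>0$. So each bracket in (6), which is concave in $g_e$, is maximised at $g_e=f_e$. At $g=f$, the right side of (6) equals the current profit of $S$. Hence no deviation gains. ∎

With $M=0$, the proof of (6) works for any number of sources. In particular, the games in Theorem 1 have equilibria.

**Proof of Theorem 2(c).** Apply Lemma 3 to a minimal cut of size $W=W(G)$. Then $\mathrm{SP}\ge1$. By (b), some path-proof equilibrium has ratio at least $1/(\mu_W+(|E|+1)\varepsilon)$. Let $\varepsilon\to0$. ∎

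## 6. Proof of Theorem 3

By induction from the leaves, $D_v(t)$ is the least sum of link costs and markups below $v$ needed to carry $t$ from $v$ to $w$. So the bill-minimising flows are exactly the minimisers of
$$\Phi(g)=C(g)+\sum_im_i(r_i(g)).$$
For a relay $i$, put
$$\Phi_i=\Phi-m_i(r_i),\qquad a_i=\min\{\Phi_i(g):r_i(g)=0\},\qquad b_i=\min_g\Phi_i(g).$$
None of these depends on $m_i$. The next lemma is the standard surplus-extraction argument for menu auctions [8].

**Lemma 6.** No markup gives $i$ a profit above $a_i-b_i$. At an equilibrium with flow $f$, the profit of $i$ is nonnegative and $f$ minimises $\Phi_i$.

*Proof.* For any markup $m$ of $i$, a resulting flow $g$ satisfies $m(r_i(g))+\Phi_i(g)\le a_i$. This gives the first claim. The zero markup guarantees zero profit.

Suppose $\Phi_i(f)>b_i$ at an equilibrium. Choose $c$ with
$$0\le m_i(r_i(f))\le a_i-\Phi_i(f)<c<a_i-b_i.$$
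By compactness, there is $\delta\in(0,1)$ such that $\Phi_i(g)>b_i+c$ whenever $r_i(g)\le\delta$. Let $i$ switch to a markup $m$ with $0\le m\le c$ and $m=c$ on $[\delta,1]$. The new minimum of $\Phi$ is at most $b_i+c$. So every minimiser has $r_i>\delta$, and $i$ earns $c$. This is a contradiction. ∎

### Upper bound

Let $f$ be an equilibrium flow. The nodes other than $w$ with throughput 1 form a path $s=v_0,\dots,v_k$, which we call the *trunk*. Let $J$ consist of $v_k$ and the offspring of $v_0,\dots,v_{k-1}$ that are not on the trunk. Every $s$–$w$ path meets $J$ exactly once, and $|J|\le\omega(G)$. We claim that
$$C(f)\le C(g)\quad\text{whenever }r_j(g)=1\text{ for some }j\in J.\tag{7}$$

*Case $j\ne v_k$.* Let $v_t$ be the predecessor of $j$. By honest pricing, all relays below $j$ have zero markup. Lemma 6 gives
$$C(f)+\sum_{n=1}^tm_{v_n}(1)\le\Phi_j(f)\le\Phi_j(g)=C(g)+\sum_{n=1}^tm_{v_n}(1).$$

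*Case $j=v_k$.* Use path flows as coordinates, and let $\partial_P$ denote the derivative at $f$ with respect to the flow on path $P$. The flow $f$ minimises $\Phi$ and every $\Phi_i$ over a simplex. So for each of these functions, $\partial_P$ is constant over used paths and is no smaller on unused paths. Let $\eta$ be this constant for $\Phi$.

If $0<r_i<1$, some used path contains $i$ and another avoids it. Comparing these two paths under $\Phi$ and under $\Phi_i$ gives $m_i'(r_i)=0$. Put $\tau=\sum_{n=1}^km'_{v_n}(1)$. Then every used path has $\partial_PC=\eta-\tau$.

Now let $P$ be an unused path through $v_k$. Its terminal relay has zero throughput. Let $i$ be its first relay with zero throughput. The relays after $i$ have zero markup, and those strictly between $v_k$ and $i$ have zero marginal markup. Used paths avoid $i$, so
$$\partial_PC+\tau=\partial_P\Phi_i\ge\eta.$$
Thus $f$ satisfies the first-order conditions for minimising the convex function $C$ among flows with $r_{v_k}=1$. This proves (7).

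If $k=0$, then $f$ is optimal. Otherwise, replace the subtree below each $j\in J$ by a single link $(j,w)$. Give it the cost $A_j(t)$, the least true cost of carrying $t$ from $j$ to $w$. Scaling an optimal flow of value $t>0$ by $1/t$ and using (2) shows that $A_j(t)\ge h(t)A_j(1)$.

The new network has the same $\mathrm{OPT}$. It has $|J|$ paths, so its parallel width is at most $|J|$. By (7), its best single path costs at least $C(f)$. Inequality (3) now gives $C(f)\le\rho_{\omega(G)}\mathrm{OPT}$.

### Lower bound

Take a path $s=v_0,\dots,v_k,w$ attaining $\omega=\omega(G)$, and define $J$ from it as above. The links entering $J$ form a minimal cut $F$ with $\omega$ links. Choose costs by Lemma 3, with $|E|\varepsilon<1$.

For $j\in J$, let $g^j$ be a cheapest flow with $r_j=1$. It costs $1+\kappa_j$, where $0\le\kappa_j<1$. Multiply the cost of the link entering $j$ by $1-\kappa_j$. Now every $g^j$ costs exactly 1, and $\mathrm{OPT}$ has not increased.

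Let $f=g^{v_k}$, the flow along the chosen path, and put $K=\sum_eC'_e(1)$. Call the offspring of $v_0,\dots,v_{k-1}$ *marked*. Give each marked relay the markup $2Kq$, and every other relay zero markup. Honest pricing holds and all profits are zero. Also $\Phi(g^j)=1$ for every $j\in J$.

We show that $\Phi_i(g)\ge1$ for every relay $i$ and every flow $g$. Let $\alpha_j=r_j(g)$ and $\alpha^*=\max_{j\in J}\alpha_j$. Rerouting $1-\alpha^*$ units turns $g$ into a flow through a single member of $J$, and changes its cost by at most $K(1-\alpha^*)$. Therefore
$$C(g)\ge1-K(1-\alpha^*).$$

Draw two independent paths from $g$. If they meet $J$ at different nodes, they separate at a trunk node towards two different marked relays. Each of these relays lies on exactly one of the paths, and at least one is not $i$. Hence
$$1-\alpha^*\le1-\sum_{j\in J}\alpha_j^2\le2\sum_{u\text{ marked},\ u\ne i}q(r_u(g)).$$
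Together these inequalities give $\Phi_i(g)\ge1$.

Since $\Phi\ge\Phi_i$, the flow $f$ minimises $\Phi$. Moreover $b_i\ge1$. The source has at least two offspring, so some $g^j$ avoids $i$, which gives $a_i\le1$. By Lemma 6, no relay can earn a positive profit. So $f$ is an equilibrium flow, with ratio at least $1/(\mu_\omega+(|E|+1)\varepsilon)$. Let $\varepsilon\to0$. ∎

## 7. Proof of Theorem 4

We extend the local-monopoly example of [1, §IV-A]. Since $G$ is not an oligopoly, $s$ has a non-terminal offspring $a$. Since $G$ is shortcut-free, $s$ is the only predecessor of $a$. Fix an offspring $i$ of $a$ and an offspring $b\ne a$ of $s$.

Let $f$ be the uniform mixture of all $s$–$w$ paths that use no link $(a,j)$ with $j\ne i$. Then $f_{sb}>0$ and $f_{ai}=r_a>0$. Put
$$\varphi_v=\delta\,\ell(v)+\mathbf 1_{\{s,a\}}(v),$$
where $0<\delta\le1/2$ is small enough that $\varphi\le2$. The potential decreases strictly along every link. For $e=(u,v)$ define
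$$C_e(x)=\begin{cases}\delta x^2&\text{if }e=(a,i),\\ 2x+x^2&\text{if }f_e=0,\\ (\varphi_u-\varphi_v)x^2/(2f_e)&\text{otherwise.}\end{cases}$$
These costs are strictly convex and have affine marginal costs.

If $r_u>0$, every relay offspring of $u$ offers the tariff $\varphi_ut$. These tariffs replicate one another, as a focal equilibrium requires. Nodes with zero throughput are offered honest tariffs, of which we use only that they are nonnegative. The flow $f$ minimises all bills.

A deviating relay can obtain an amount $t\le r_u$ from a predecessor $u$, and is paid at most $\varphi_ut\le2t$ for it. So a relay with zero throughput cannot cover the costs of its incoming links.

A relay $j$ with positive throughput earns at most
$$\sum_{e=(u,v)\in E_{\{j\}}}\bigl[(\varphi_u-\varphi_v)t_e-C_e(t_e)\bigr],$$
where $t_e$ are the link flows after its deviation. At $t=f$ this expression equals its current profit. Each term is maximised at $t_e=f_e$:

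* On $(a,i)$ the term is increasing, and $f_{ai}=r_a$ is the largest feasible value.
* On unused links the term is nonincreasing.
* On all other links it is concave, with zero derivative at $f_e$.

So $f$ is an equilibrium flow. It costs at least $C_{sb}(f_{sb})\ge f_{sb}/2$, which does not depend on $\delta$. Sending everything along a used path through $a$ and $i$ costs $O(\delta)$. Let $\delta\to0$. ∎

## 8. Scope

As in [1], all equilibria are pure, and tariffs need not be monotone. The equilibria built for Theorem 2(b) satisfy [1, Definition 2], but need not satisfy the additional honest pricing convention. The upper bound of Theorem 2(a) holds with or without that convention. Lemma 2 covers networks with many sources and many hops at once, but the price of anarchy of such networks remains open.
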